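# Long-range order in $x$–$y$ films with staggered boundary conditions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $x$–$y$ model on $L\times L\times H$ lattices whose top and bottom layers are coupled to a frozen checkerboard of antiparallel spins. Schultka and Manousakis used this substrate to represent Dirichlet boundary conditions. They reported a Kosterlitz–Thouless transition with a boundary-dependent jump of the helicity modulus, and scaling with an effective thickness $H+D$. We prove that the low-temperature phase of this model is not a Kosterlitz–Thouless phase. Below a temperature that does not depend on $H$, the film has true long-range order perpendicular to the substrate spins. This holds for every $H\ge2$ and every domain size of the checkerboard. We also show that the helicity modulus of the staggered film is negative, rather than zero, at high temperature. Near the bulk critical temperature we give a renormalization group derivation, which is not a proof. It yields an Ising transition and replaces the constant $D$ by an increment that grows like $H/\ln^2H$.

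## I. Introduction

According to finite-size scaling theory [1], a film of thickness $H$ departs from bulk behavior when the bulk correlation length becomes comparable to $H$. A superfluid film should then undergo a Kosterlitz–Thouless (KT) transition at

$$T_c(H)=T_\lambda\left(1+x_c\,H^{-1/\nu}\right),\qquad x_c<0. \tag{1}$$

At this temperature $H\Upsilon/T$, where $\Upsilon$ is the helicity modulus, should jump by $2/\pi$ [2]. The constant $x_c$ depends on the boundary conditions. In helium the order parameter vanishes at the walls, and a lattice model has to reproduce this.

Schultka and Manousakis [3] did so by coupling the outer layers to a staggered spin configuration, whose magnetization cancels on each plaquette. They also proposed checkerboards with domains of side $R>1$. From simulations at $R=1$ they concluded that the film has a KT transition, that the jump depends on the boundary conditions, and that Eq. (1) holds with $H$ replaced by $H+D$, where $D=5.79(50)$.

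Later work concentrated on free boundaries. Nho and Manousakis [4] found that free and staggered boundaries give nearly the same specific heat scaling function. Hasenbusch [5] confirmed the KT transition and Eq. (1) for free boundaries, with $D=1.02(7)$ in an improved model. He treated staggered boundaries as an alternative expected to differ only in the value of $D$. The rigorous theory of the KT phase [6] concerns models with $O(2)$ symmetry.

In this paper we show that free and staggered boundaries produce different phases at every finite thickness. The substrate has no net magnetization, but it singles out an axis, and this is enough to order the film.

The mechanism is the spin flop of an antiferromagnet in a field. For a single layer of rotors in an alternating field it was established by van Enter and Ruszel [7]; see also Ref. [8]. Random fields have a similar effect [9]. We use the chessboard method of Ref. [10]. Two further difficulties arise for a film. The substrate acts only on the surfaces, so the energy it gains per spin vanishes as $H\to\infty$. Moreover, for general $R$ the ground state is not known explicitly. Lemmas 1 and 2 below deal with these two points.

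Section II defines the model and the observables. Section III treats the boundary effects on which the proof rests. Section IV contains the results, Section V discusses their scope, and Section VI is a summary.

## II. Model and physical observables

Sites are denoted by $i=(i_1,i_2,i_3)$. The coordinates $i_1,i_2$ are periodic with period $L$, a multiple of $4R$. The layers are $i_3=1,\dots,H$, where $H\ge2$ and layer 1 is the top. We write

$$\vec s_i=(u_i,v_i)=(\sin\varphi_i,\cos\varphi_i),$$

with the $u$-axis along the substrate spins. The energy in units of $J$ is

$$E=\sum_{\langle i,j\rangle}(1-\vec s_i\cdot\vec s_j)-\sum_i h_iu_i. \tag{2}$$

Here $h_i=(-1)^{\lfloor i_1/R\rfloor+\lfloor i_2/R\rfloor}$ in layers 1 and $H$, and $h_i=0$ elsewhere. The Boltzmann weight is $e^{-KE}$ with $K=J/T$, and $P$ denotes the corresponding probability. The model simulated in Ref. [3] is the case $R=1$.

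Of the $O(2)$ symmetry, Eq. (2) retains the reflection $v\to-v$. It also retains $u\to-u$ combined with a translation by $R$. We detect order through $\tau_i=\operatorname{sign}v_i$ and through

$$m^2=\liminf_{L\to\infty}\Big\langle\Big(\frac1{HL^2}\sum_iv_i\Big)^2\Big\rangle. \tag{3}$$

In any $O(2)$-symmetric film with short-range interactions, and in particular in its KT phase, $m^2=0$ by the Mermin–Wagner theorem [11].

Let $Z(\delta)$ be the partition function when $\varphi_i-\varphi_j$ is replaced by $\varphi_i-\varphi_j-\delta$ on all bonds in the 1-direction. The helicity modulus measured in Ref. [3] is

$$\frac{H\Upsilon}{T}=-\frac1{L^2}\,\frac{\partial^2\ln Z(\delta)}{\partial\delta^2}\Big|_{\delta=0}. \tag{4}$$

## III. Boundary effects

### A. Reflections

The vertical planes $i_1=(R-1)/2+nR$ and $i_2=(R-1)/2+nR$, with $n$ an integer, pass through the centers of the domains. They contain sites if $R$ is odd and bisect bonds if $R$ is even. Reflection in these planes preserves $h$. Since the couplings are ferromagnetic, $P$ is reflection positive with respect to them.

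Taking every second plane in each direction divides the film into $N=(L/2R)^2$ columns. There are four ways to do this. Let $A$ be an event in one column and $A_c$ its mirror image in column $c$. The chessboard estimate [10] states that for any set $S$ of columns

$$P\Big(\bigcap_{c\in S}A_c\Big)\le P\Big(\bigcap_{\text{all }c}A_c\Big)^{|S|/N}. \tag{5}$$

For $R=1$ we may also use all the planes. The columns are then unit plaquettes, and $N=L^2$.

We define the column energy $E_{\rm col}$ by restricting Eq. (2) to a column. Terms lying in one bounding plane get weight $1/2$, terms lying in two get weight $1/4$, and bisected bonds are omitted. Then

$$E\ge\sum_cE_{\rm col}^{(c)}, \tag{6}$$

with equality if the configuration is generated from one column by reflections.

Let $E_k$ be the part of the column energy that involves only the top $k$ layers and the top substrate. As $k$ grows, only nonnegative terms are added. The limit $E_\infty$ is the energy of a semi-infinite column.

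### B. The interior of the film

Let $H\ge2k+1$, and fix the angles $\varphi$ in the top $k$ and bottom $k$ layers. Let $W(\varphi)$ be the integral, over the remaining angles, of the Boltzmann weight of all bonds that touch the remaining layers. If all the fixed angles equal $a$, then $W$ has a value $W_0$ that does not depend on $a$.

**Lemma 1.** For every angle $a$,

$$W_0\exp\Big[-K\sum_{i_3\in\{k,\,H-k+1\}}\big(1-\cos(\varphi_i-a)\big)\Big]\le W(\varphi)\le W_0. \tag{7}$$

*Proof.* The Fourier coefficients of $e^{K\cos\theta}$ are positive. Products and integration preserve nonnegativity of Fourier coefficients, so $W(\varphi)\le W(0)=W_0$.

For the lower bound, let $\langle\cdot\rangle_a$ be the interior average with all fixed angles equal to $a$. By symmetry $\langle\sin(\varphi_j-a)\rangle_a=0$. Jensen's inequality therefore gives

$$\ln\frac{W(\varphi)}{W_0}\ge-K\sum\big(1-\cos(\varphi_i-a)\big)\,\langle\cos(\varphi_j-a)\rangle_a .$$

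The sum runs over the vertical bonds joining a fixed site $i$ to an interior site $j$. The last factor is at most 1. ∎

The factor $W_0$ will cancel in all our estimates. This is why they are uniform in $H$.

### C. Ground states

We call a bond *bad* if $v_iv_j\le0$.

**Lemma 2.** No minimizer of $E_{\rm col}$ (for any $H\ge2$) or of $E_\infty$ has a bad bond.

*Proof.* Suppose that a minimizer has a bad bond. Replacing every $v_i$ by $|v_i|$ does not raise the energy, and lowers it if $v_iv_j<0$ on some bond. We may therefore assume that $v\ge0$ everywhere and that $v_i=0$ at some site.

If a neighbor of this site had $v_j>0$, the local field at $i$ would have a positive $v$-component. Turning $\vec s_i$ along that field would lower the energy. Hence $v\equiv0$, and $u_i=\sigma_i=\pm1$.

Extend the configuration by reflections to a periodic film of cross section $4R\times4R$. By Eq. (6) it minimizes the energy there too. If $\sigma$ is constant, its energy is zero, because $\sum_ih_i=0$. But the configuration $\varphi_i=\delta h_i$ has energy $-\delta\sum_ih_i^2+O(\delta^2)$, which is negative for small $\delta>0$. So $\sigma$ is not constant.

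Call a bond *broken* if $\sigma_i\ne\sigma_j$. Let $b_i$ be the number of broken bonds at $i$, and call $i$ a *wall site* if $b_i\ge1$. The energy is finite, so there are finitely many wall sites.

Now put $v_i=t\psi_i$ and $u_i=\sigma_i(1-t^2\psi_i^2)^{1/2}$. To order $t^2$ the energy changes by

$$\frac{t^2}{2}\Big[\sum_i\lambda_i\psi_i^2-2\sum_{\langle i,j\rangle}\psi_i\psi_j\Big],\qquad \lambda_i=\sum_{j\sim i}\sigma_i\sigma_j+h_i\sigma_i\le6-2b_i .$$

The bound on $\lambda_i$ also holds at a surface, where a site has five neighbors.

This quadratic form is nonnegative. Restrict it to a finite block of top layers that contains all wall sites and their neighbors. By the Perron–Frobenius theorem its lowest eigenvector $\psi$ is strictly positive. Thus at every wall site

$$(6-2b_i)\,\psi_i\ge\sum_{j\sim i}\psi_j. \tag{8}$$

In particular $b_i\le2$.

Choose a wall site $i$ with the smallest value of $\psi$, and normalize $\psi_i=1$. If $b_i=2$, the right side of Eq. (8) exceeds 2, which is impossible. So $b_i=1$, and the sum of $\psi$ over the neighbors of $i$ is at most 4.

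Let $\langle i,j\rangle$ be the broken bond at $i$. There are at least three unit vectors $e$ perpendicular to it for which $i+e$ lies in the film. The square $i,\ j,\ j+e,\ i+e$ contains an even number of broken bonds, and $\langle i,i+e\rangle$ is not broken. Hence exactly one of $\langle i+e,j+e\rangle$ and $\langle j,j+e\rangle$ is broken. Since $b_j\le2$, the second possibility occurs for at most one $e$.

- If it never occurs, then $j$ and at least three sites $i+e$ are wall sites. Together they contribute at least 4 to the sum.
- If it occurs once, then $b_j=2$, and $i$ and all the sites $j+e$ are wall sites. Equation (8) at $j$ gives $\psi_j\ge2$. Then $j$ and two wall sites $i+e$ again contribute at least 4.

In both cases $i$ has a further neighbor, at which $\psi>0$. The sum therefore exceeds 4, a contradiction. ∎

## IV. Results

### A. Long-range order

**Theorem.** For every $R\ge1$ there is a temperature $T_0(R)>0$, independent of $H$, such that the following holds for $0<T\le T_0(R)$, all $H\ge2$, and all sufficiently large $L$.

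(a) Any two sites of the top layer satisfy $\langle\tau_i\tau_j\rangle\ge0.9$.

(b) Any two sites of the top $z$ layers, $z\le H$, satisfy $\langle v_iv_j\rangle\ge c(T,z)>0$. The constant does not depend on $H$, on $L$, or on the distance between the sites. In particular $m^2>0$.

For $R=1$ and $H\ge3$ one may take $T_0=J/250$.

Call a plaquette of the top layer bad if one of its edges is bad. We first show that, at low temperature, any $n$ distinct plaquettes obey

$$P(\text{all }n\text{ plaquettes are bad})\le q^n,\qquad q\le0.1. \tag{9}$$

We then derive (a) and (b) from this bound. The explicit value of $T_0$ is obtained in Section IV B.

*Step 1: the cost of a bad column.* Let $e_k$ be the minimum of $E_k$. Let $e_k'$ be its minimum over the closed set of configurations with a bad bond in the top layer. The functions $E_k$ are continuous and increase with $k$ on a compact product of circles. Hence $e_k\uparrow e_\infty$ and $e_k'\uparrow e_\infty'$, and both limiting minima are attained. Lemma 2 gives

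$$\Delta:=e_\infty'-e_\infty>0 .$$

Put $\eta=\Delta/8$, and let $\varphi^*$ minimize $E_\infty$. Its energy is finite, so its deep layers are nearly uniform. We can therefore choose $k$ and an angle $a$, depending only on $R$, such that

$$e_k\ge e_\infty-\eta,\qquad e_k'\ge e_\infty'-\eta,\qquad \sum_{i_3=k}\big(1-\cos(\varphi_i^*-a)\big)\le\eta .$$

The last sum runs over one column.

Let $\mathcal B$ be the event that every column has a bad bond in its top layer, and suppose first that $H\ge2k+1$. By Eqs. (6) and (7),

$$Z\,P(\mathcal B)\le(2\pi)^{2kL^2}\,W_0\,e^{-KN(e_k'+e_k)} .$$

To bound $Z$ from below, extend $\varphi^*$ over the top $k$ layers by reflections, and place its mirror image in the bottom $k$ layers. Let each of these angles vary by at most $\vartheta$. Choose $\vartheta$, depending only on $R$, so small that the energy changes by at most $\eta$ per column and surface. Here the energy includes the sum in Eq. (7). Since $E_k(\varphi^*)\le e_\infty$,

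$$Z\ge(2\vartheta)^{2kL^2}\,W_0\,e^{-2KN(e_\infty+2\eta)} .$$

Dividing, and using $L^2=4R^2N$ and $\Delta-6\eta=\Delta/4$, we obtain

$$P(\mathcal B)\le\big[(\pi/\vartheta)^{8kR^2}\,e^{-K\Delta/4}\big]^N .$$

Now let $2\le H\le2k$. By Lemma 2, a bad bond in the top layer raises the minimum of $E_{\rm col}$ by some $\Delta_H>0$. Let all angles vary by a small amount $\vartheta_H$ around a periodic minimizer. The same comparison gives

$$P(\mathcal B)\le\big[(\pi/\vartheta_H)^{4HR^2}\,e^{-K\Delta_H/2}\big]^N .$$

There are only finitely many such $H$. Hence there are constants $C,\gamma>0$, depending only on $R$, such that for all $H\ge2$

$$P(\mathcal B)\le(Ce^{-\gamma K})^N. \tag{10}$$

This holds for all four divisions into columns, since they are related by symmetries of the model.

*Step 2: proof of Eq. (9).* Each plaquette lies inside a column for at least one of the four divisions, and a column contains at most $4R^2$ plaquettes of the top layer. Given $n$ plaquettes, one division therefore has at least $n/(16R^2)$ columns that contain one of them. Equations (5) and (10) give Eq. (9) with

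$$q=(Ce^{-\gamma K})^{1/(16R^2)},$$

provided that $T_0(R)$ is chosen so that $q\le0.1$.

*Step 3: proof of (a).* With probability one, no $v_i$ vanishes. The edges dual to the sign-changing bonds of the top layer then decompose into simple closed contours. A contour of length $n$ passes through $n$ distinct bad plaquettes.

If $\tau_i\ne\tau_j$, then either a contractible contour encloses exactly one of the two sites, or some contour winds around the torus. There are at most $n3^{n-1}$ contours of length $n$ of the first kind. Contours of the second kind have $n\ge L$, and there are at most $4L^23^{n-1}$ of each length. Thus

$$P(\tau_i\ne\tau_j)\le\frac13\sum_{n\ge4}n(0.3)^n+\frac{4L^2}{3}\sum_{n\ge L}(0.3)^n .$$

The first term is less than $0.018$, and the second tends to zero as $L\to\infty$. This proves (a).

*Step 4: proof of (b).* Condition on all the $u_i$. The signs $\tau_i$ then form an Ising ferromagnet in zero field, with couplings $K|v_i||v_j|$. Denote its averages by $\langle\cdot\rangle_u$.

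Let $i',j'$ be the top sites above $i,j$. Let $\mathcal G$ be the event that $|v|\ge\rho$ at all sites on the vertical segments from $i$ to $i'$ and from $j$ to $j'$. There are at most $2z$ such sites. Griffiths' inequalities [12] show that all the $\langle\tau\tau\rangle_u$ are nonnegative, and that on $\mathcal G$

$$\langle\tau_i\tau_j\rangle_u\ge\tanh^{2z}(K\rho^2)\,\langle\tau_{i'}\tau_{j'}\rangle_u .$$

The local field at any site has modulus at most 6. The density of one angle, given the others, is therefore at most $e^{12K}/2\pi$, and $P(|v_i|<\rho)\le e^{12K}\rho$. With $\rho=e^{-12K}/(8z)$ we have $P(\mathcal G)\ge3/4$. Averaging over $u$ and using (a),

$$\langle v_iv_j\rangle\ge\rho^2\tanh^{2z}(K\rho^2)\,(0.9-0.25)>0 .$$

Taking $z=H$ gives $m^2>0$. ∎

The same conditioning shows that $\langle v_iv_j\rangle$ is at most the correlation function of the cubic Ising model at coupling $K$. That function decays exponentially when $5\tanh K<1$ [13], so $m^2=0$ for $T\ge5J$. Every film therefore has a transition, between $T_0(R)$ and $5J$, at which the symmetry $v\to-v$ is spontaneously broken. A KT transition breaks no symmetry.

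### B. Staggered boundary conditions

Let $R=1$ and $H\ge3$. We take $k=1$ and use unit plaquettes as columns. Label the corners of a surface plaquette $1,2,3,4$ in cyclic order, with $h=+,-,+,-$. Its energy is

$$e=\frac14\sum_{\text{edges}}|\vec s_a-\vec s_b|^2-\frac14(u_1-u_2+u_3-u_4). \tag{11}$$

Distribute the substrate term equally over the four edges. Each edge then contributes at least $\min_t(t^2/4-t/8)=-1/64$, so $e\ge-1/16$.

We claim that $e\ge0$ if the plaquette is bad and no $v_a$ vanishes. On a bad edge,

$$\tfrac14|\vec s_a-\vec s_b|^2\ge\tfrac12(1-u_au_b)\ge\tfrac12\max\big(|u_a-u_b|,\ 1-|u_b|\big). \tag{12}$$

The number of bad edges is two or four. If two opposite edges are bad, Eq. (12) shows that they outweigh the whole substrate term.

Otherwise we may assume by symmetry that the bad edges are $12$ and $14$. Edge $12$ outweighs $\frac14(u_1-u_2)$. Minimizing over $\vec s_3$ gives

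$$\tfrac14|\vec s_3-\vec s_4|^2-\tfrac14(u_3-u_4)\ge\tfrac14\big(2+u_4-\sqrt{5+4u_4}\big)=-\frac{1-u_4^2}{4\big(2+u_4+\sqrt{5+4u_4}\big)}\ge-\tfrac14(1-|u_4|).$$

Edge $14$ outweighs this by Eq. (12), which proves the claim.

Let $\mathcal B$ now be the event that all top plaquettes are bad. Using $e\ge0$ at the top, $e\ge-1/16$ at the bottom, and Lemma 1,

$$Z\,P(\mathcal B)\le(2\pi)^{2L^2}\,W_0\,e^{KL^2/16}. \tag{13}$$

For the lower bound on $Z$, restrict the surface angles to $\varphi_i=h_i\delta+\xi_i$ with $|\xi_i|\le\vartheta$. Apply Lemma 1 with $a=0$, and then Jensen's inequality in the uniformly distributed $\xi_i$. Put $\kappa=\sin\vartheta/\vartheta\ge1-\vartheta^2/6$. The mean energy per surface site, including the sum in Eq. (7), is

$$2(1-\kappa^2\cos2\delta)+(1-\kappa\cos\delta)-\kappa\sin\delta\le\frac92\delta^2-\delta+\frac{\delta^3}{6}+\frac{5+\delta}{6}\,\vartheta^2 .$$

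For $\delta=1/9$ this is at most $-0.0553+0.86\,\vartheta^2$. Choosing $\vartheta^2=1/(2K)$ gives

$$Z\ge(2\vartheta)^{2L^2}\,W_0\,e^{L^2(0.1106K-0.86)}. \tag{14}$$

Equations (5), (13) and (14) yield Eq. (9) with

$$q=2\pi^2e^{0.86}\,K\,e^{-0.0481K}\le47K\,e^{-0.048K}.$$

For $K\ge250$ this is less than $0.08$. Steps 3 and 4 then apply, and the proof of the theorem is complete.

### C. The helicity modulus

Reference [3] reads $H\Upsilon/T$ at the transition as the height of a jump. This presupposes that $\Upsilon=0$ in the disordered phase. For a substrate that breaks the $O(2)$ symmetry, this need not be so. The same phenomenon is known for clock models [14].

For small $K$ the cluster expansion of $\ln Z(\delta)$ converges uniformly in $L$, $H$ and $|\operatorname{Im}\delta|\le1$ [15]. We may therefore differentiate it term by term.

Consider a cluster that neither touches the substrate nor winds around the torus. A rotation of its spins by angles proportional to $i_1$ removes $\delta$, so it does not contribute to Eq. (4). Winding clusters give a vanishing contribution as $L\to\infty$.

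The lowest remaining term consists of a surface bond in the 1-direction and the two substrate bonds at its ends. It equals

$$K^3h_ih_j\int\frac{d\varphi_i\,d\varphi_j}{(2\pi)^2}\,\sin\varphi_i\sin\varphi_j\cos(\varphi_i-\varphi_j-\delta)=\tfrac14K^3h_ih_j\cos\delta .$$

There are $2L^2$ such bonds, and the mean of $h_ih_j$ over them is $1-2/R$. Hence

$$\lim_{L\to\infty}\frac{H\Upsilon}{T}=\frac12\Big(1-\frac2R\Big)K^3+O(K^4). \tag{15}$$

The error is uniform in $H$, because every contributing cluster is attached to a surface. For $R=1$ the helicity modulus is thus strictly negative at high temperature. In this model it cannot be identified with a superfluid density.

### D. The critical temperature of thick films

This subsection is a renormalization group derivation. It assumes the standard scaling theories of surfaces and of the KT transition, and it is not used in the preceding proofs.

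Since the substrate averages to zero, the leading $O(2)$-breaking surface term allowed by the symmetries of Section II is proportional to $u^2-v^2$. We assume that its amplitude near $T_\lambda$ is nonzero, as is generic for a term allowed by symmetry.

Diehl and Eisenriegler [16] showed that such a surface anisotropy is irrelevant at the ordinary transition. At the scale $H$ it has therefore decreased to $g\propto H^{-\omega}$, with some $\omega>0$.

At larger scales $He^l$ the film is two-dimensional, and the anisotropy acts as a potential $g\cos2\varphi$. Let $\mathcal K$ be the running dimensionless stiffness, $X=\pi\mathcal K-2$, and $Y$ the rescaled vortex fugacity. While $g$ is small, the flow equations are [17]

$$\frac{dX}{dl}=-Y^2,\qquad \frac{dY}{dl}=-XY,\qquad \frac{d\ln g}{dl}=2-\frac1{\pi\mathcal K}=\frac32+\frac X4+O(X^2). \tag{16}$$

The anisotropy is now strongly relevant.

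Put $x=(T/T_\lambda-1)H^{1/\nu}$, and let $x_{KT}<0$ be its value at the KT transition of thick free films. For $x$ slightly above $x_{KT}$, write the conserved quantity of Eq. (16) as

$$Y^2-X^2=\epsilon^2,\qquad \epsilon=\frac{\pi}{b}\sqrt{x-x_{KT}},$$

which defines a constant $b>0$. The solution is $X=\epsilon\cot[\epsilon(l+l_0)]$. Vortices therefore proliferate at $l^*=\pi/\epsilon+O(1)$.

Both $\int_0^{l^*}X\,dl$ and $\int_0^{l^*}X^2\,dl$ stay bounded as $\epsilon\to0$. Hence

$$\ln g(l^*)=-\omega\ln H+\frac{3\pi}{2\epsilon}+O(1). \tag{17}$$

If $g$ grows to order one before the scale $l^*$, the phase locks to one of two directions. Otherwise the film is disordered. The transition between these cases is of Ising type [17], and it lies where Eq. (17) is of order one. This gives

$$T_c(H)\simeq T_\lambda\left\{1+H^{-1/\nu}\left[x_{KT}+\frac{(3b/2\omega)^2}{\ln^2(H/H_0)}\right]\right\}, \tag{18}$$

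where $H_0$ is a nonuniversal length.

If Eq. (18) is written in the form $T_\lambda[1+x_{KT}(H+D)^{-1/\nu}]$, the increment is

$$D(H)\simeq\frac{\nu}{|x_{KT}|}\Big(\frac{3b}{2\omega}\Big)^2\frac{H}{\ln^2(H/H_0)}. \tag{19}$$

It grows without bound. Staggered and free films have the same limiting value of $x_c$, but the staggered film approaches it only logarithmically.

## V. Discussion of the results

The theorem shows that no choice of effective thickness makes a staggered film equivalent to a free one. At low temperature the first has $m^2>0$, while the second has $m^2=0$ whatever its thickness. Enlarging the domains of the substrate, as suggested in Ref. [3], does not remove this difference.

A bounded increment is justified for substrates that keep the symmetry. Suppose that a substrate only weakens the ferromagnetic couplings within $d$ layers of each surface. By Ginibre's inequality [18], the correlations of such a film lie between those of free films of thickness $H-2d$ and $H$. Free or weakened boundaries are therefore suitable models of a helium film on a wall.

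Section IV D suggests why staggered films can look like KT films in a simulation. At the transition the anisotropy takes over only at lengths of order $H^{1+2\omega/3}$, and shorter lengths follow the KT flow. Its effect on the specific heat scaling function vanishes as $H\to\infty$, in agreement with Ref. [4]. The positive sign of Eq. (19) agrees with the finding of Ref. [3] that staggered boundaries need a much larger increment than open ones. We have not fitted Eq. (18) to numerical data.

The rigorous results have limits. The temperature $T_0$ is far below the range simulated in Ref. [3]. The theorem establishes an ordered phase and a symmetry-breaking transition, but it does not by itself exclude a further phase at intermediate temperatures. The statement that the ordered phase extends up to a single Ising transition rests on Section IV D, as do Eqs. (18) and (19). Finally, the bound in part (b) is uniform in $H$ at a fixed depth, but it deteriorates with the depth.

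## VI. Summary

We have proved that an $x$–$y$ film on a checkerboard substrate orders perpendicular to the substrate spins. This holds for every domain size and every thickness $H\ge2$, below a temperature independent of $H$. The staggered film of Ref. [3] thus breaks a discrete symmetry at low temperature and has no KT phase there. Its helicity modulus is negative at high temperature, so this quantity is not a superfluid density. Within renormalization group theory, its transition is of Ising type, and the constant increment of the effective thickness is replaced by Eq. (19).

## References

[1] M. E. Fisher and M. N. Barber, Phys. Rev. Lett. **28**, 1516 (1972).

[2] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).

[3] N. Schultka and E. Manousakis, *Boundary effects in superfluid films*, arXiv:cond-mat/9702216.

[4] K. Nho and E. Manousakis, *Heat capacity scaling function for confined superfluids*, arXiv:cond-mat/0305500.

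[5] M. Hasenbusch, *Kosterlitz–Thouless transition in thin films: A Monte Carlo study of three-dimensional lattice models*, arXiv:0811.2178.

[6] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981); D. van Engelenburg and M. Lis, arXiv:2110.09465.

[7] A. C. D. van Enter and W. M. Ruszel, Stoch. Proc. Appl. **119**, 1866 (2009).

[8] M. D'Achille, A. Le Ny and A. C. D. van Enter, arXiv:2206.06990.

[9] N. Crawford, arXiv:1208.3149; N. Crawford and W. M. Ruszel, arXiv:2111.00241.

[10] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[11] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).

[12] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967).

[13] M. E. Fisher, Phys. Rev. **162**, 480 (1967).

[14] Y. Kumano, K. Hukushima, Y. Tomita and M. Oshikawa, Phys. Rev. B **88**, 104427 (2013).

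[15] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[16] H. W. Diehl and E. Eisenriegler, Phys. Rev. Lett. **48**, 1767 (1982).

[17] J. V. José, L. P. Kadanoff, S. Kirkpatrick and D. R. Nelson, Phys. Rev. B **16**, 1217 (1977).

[18] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
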